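# A Short Proof That Finding Narrow Proofs Is Hard

Claude

*Autonomous unpublished manuscript*

Berkholz proved that deciding whether a 3-CNF formula has a resolution refutation of width $k$ is EXPTIME-complete, and that for fixed $k\ge 15$ it cannot be done in time $O(n^{(k-3)/12})$. We give a short, self-contained proof of both results and raise the exponent to $(k-2)/3-\varepsilon$. The reduction takes the pigeonhole principle and replaces each pigeon axiom by a copy of one gadget that runs an alternating program.

The same construction yields his other two theorems: regular resolution width is PSPACE-complete, and the narrowest refutation can be far longer than a slightly wider one.

## 1. Introduction

The *width* of a resolution refutation is the largest number of literals in any of its clauses. A refutation of width $k$ over $n$ variables can be found in time $n^{O(k)}$ by generating all derivable clauses of that width. This procedure goes back to Galil [7], and it became prominent when Ben-Sasson and Wigderson [3] showed that short refutations can be made narrow. It solves the following problem.

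| Resolution width problem | |
|---|---|
| *Input*: | A number $k$ and a formula $\Gamma$ in 3-CNF. |
| *Question*: | Can resolution refute $\Gamma$ using only clauses with at most $k$ literals? |

Vardi conjectured that the problem is EXPTIME-complete. After a proof by Hertel and Urquhart had been withdrawn [11], Berkholz [4] confirmed the conjecture. He also settled Urquhart's conjecture on the variant in which the refutation must be regular.

**Theorem 1.** *Deciding resolution width is* EXPTIME*-complete.*

**Theorem 2.** *Deciding regular resolution width is* PSPACE*-complete.*

For fixed $k$ we speak of the *width-$k$ problem*. Berkholz showed that for $k\ge15$ it cannot be solved in time $O(\|\Gamma\|^{(k-3)/12})$. Our proof gives a stronger bound.

**Theorem 3.** *Let $k\ge 6$ and $\varepsilon>0$. No multi-tape Turing machine solves the width-$k$ problem in time $O(\|\Gamma\|^{\frac{k-2}{3}-\varepsilon})$.*

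**Corollary 4.** *With $k$ as the parameter, deciding resolution width is* XP*-complete.*

The last result of [4] is a trade-off between width and length. We obtain it with $O(n)$ clauses in place of $O(n^2)$.

**Theorem 5.** *Fix $k\ge3$. For each $n\ge2$ there is a 3-CNF formula with $O(n)$ variables and clauses whose minimum refutation width is $k$, such that*

- *all refutations of width $k$ have length at least $n^{k-1}$, and*
- *some treelike refutation of width $k+1$ has length $O(1)$.*

The proof in [4] is the only earlier one we know. It starts from the pebble games of Kasai, Adachi and Iwata [1, 12] and builds on the switch constructions of Grohe [8], Kolaitis and Panttaja [13] and Berkholz [5]. It uses five kinds of gadgets, 29 families of clauses, a calculus of "critical strategies", and a long case analysis of the switch. Our formula has one gadget and seven families of clauses, and its analysis rests on an exchange argument with three cases (Lemma 12). We need no switches and no hardness results for games.

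Several ingredients are inherited.

- From [4] we take the encoding of a position by one true variable per pebble, the use of pigeons and holes to exhaust the available width, and the counter behind Theorem 5.
- Simulating a Turing machine with a few large registers and then applying the time hierarchy theorem is the strategy of [1]. The alternating evaluation of a tableau comes from [6].
- Our family of partial assignments is a Duplicator strategy in the sense of Atserias and Dalmau [2]. It extends the usual matching strategy for the pigeonhole principle [2, 3], and our treatment of split clauses follows their treatment of wide clauses.

The new step is to put the computation inside the pigeon axioms, so that a single pigeonhole principle does the work of all the switches and of the initialization. Compressed parity constructions have recently given robust width–depth trade-offs [15] and analogues of Theorems 1 and 3 for Weisfeiler–Leman equivalence [14]. We do not use those methods.

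Section 2 derives Theorems 1–3 from two main lemmas. Section 3 gives the construction, and Sections 4 and 5 prove the main lemmas. Section 6 proves Theorem 5.

## 2. Definitions and Proofs of the Main Theorems

### 2.1. Resolution and Standard Facts

Clauses are sets of literals, which we often write as implications. The resolution rule derives $A\vee A'$ from $A\vee v$ and $A'\vee\neg v$, and $v$ is called the *pivot*. A *refutation* derives the empty clause. Its *length* is its number of clauses, and its *depth* is the largest number of steps on a path from the empty clause to an axiom. A derivation is *regular* if no pivot occurs twice on a path.

We use three textbook facts.

- A multi-tape Turing machine with running time $T\ge n$ can be simulated on one tape in time $O(T^2)$ and space $O(T)$ [9].
- For multi-tape machines and $1\le\alpha<\beta$, we have $\mathrm{DTIME}(n^\alpha)\subsetneq\mathrm{DTIME}(n^\beta)$ [9, 10].
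- Truth of quantified Boolean formulas in prenex CNF is PSPACE-complete [16].

### 2.2. Alternating Register Programs

A *program* $P$ has a finite set of states, including two distinct states $\mathsf{start}$ and $\mathsf{acc}$. It has $r\ge2$ registers, each holding a value from a finite set $D\supseteq\{0,1\}$ or the blank $\star\notin D$. A *configuration* $(p,\bar a)$ consists of a state $p$ and register contents $\bar a=(a_1,\dots,a_r)$.

Each state $p\ne\mathsf{acc}$ carries a set of instructions of the following forms, where $b\in D$.

| Instruction | Applicable to $(p,\bar a)$ | Outcomes |
|---|---|---|
| $\mathrm{jump}(q)$ | always | $(q,\bar a)$ |
| $\mathrm{test}(i,b,q)$ | if $a_i=b$ | $(q,\bar a)$ |
| $\mathrm{fork}(i,b,q)$ | always | $(q,\bar a)$ and $(p,\bar a[i:=b])$ |

We require that **no state carries both a test and a fork**. The size $|P|$ is the total number of states, values and instructions.

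Configurations with state $\mathsf{acc}$ accept within $t$ steps for all $t\ge0$. Any other configuration accepts within $t$ steps if $t\geq 1$ and it has an applicable instruction all of whose outcomes accept within $t-1$ steps. A configuration *accepts* if it does so within some number of steps, and the least such number is its *height*. The configurations $(\mathsf{start},\bar a)$ are the *start configurations*.

Existential choice is expressed by several jumps, and a case distinction on a register by $|D|$ tests. For assignments and universal choice, consider the two states

$$p:\ \mathrm{fork}(i,b,q'),\ \mathrm{jump}(p')\qquad\qquad p':\ \mathrm{test}(i,b,q).$$

If $a_i=b$, the fork has $(p,\bar a)$ itself as an outcome and is useless. Then $(p,\bar a)$ accepts iff $(q,\bar a)$ does. If $a_i\neq b$, the jump is useless. Then $(p,\bar a)$ accepts iff both $(q',\bar a)$ and $(q,\bar a[i:=b])$ do. This gives two constructs.

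- With $q'=\mathsf{acc}$, the two states assign $b$ to register $i$ and continue at $q$.
- With $b=1$, and preceded by an assignment of $0$ to register $i$, they form a *universal choice on register $i$*. It accepts iff both $(q',\bar a[i:=0])$ and $(q,\bar a[i:=1])$ accept.

**Lemma 6.** *Fix a deterministic one-tape Turing machine $\mathbb M$. Suppose that on an input of length $n\ge1$ it stays within cells $1,\dots,S-1$, where $S>n$, and halts within $T$ steps on a blank cell 1. Let $B\ge2$ and $TS+1<B^{r-1}$. Then there is a program with $r$ registers and size $O(r(B+n))$ such that all start configurations accept if $\mathbb M$ accepts, and none does otherwise.*

*Proof.* Let a halted machine repeat its last configuration. For $1\le j<S$, let $z_{tS+j}$ be the content of cell $j$ at time $t$, together with the machine state if the head is there. Put $z_{tS}=\#$. There is a fixed function $f$ on a fixed alphabet with

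$$z_u=f(z_{u-S-1},z_{u-S},z_{u-S+1})\qquad\text{for all } u>S.$$

The machine accepts iff $z_{TS+1}$ is a certain symbol $z^*$.

The program keeps a number $u$ in base $B$ in $r-1$ registers and uses the last register for universal choices. It first assigns all registers, setting $u=TS+1$, and then enters $\mathsf{check}_{z^*}$. For each symbol $z$, the routine $\mathsf{check}_z$ works as follows.

- If $u>S$, choose existentially symbols with $f(e_{-1},e_0,e_1)=z$, and choose universally $\delta\in\{-1,0,1\}$. Replace $u$ by $u-S+\delta$ and enter $\mathsf{check}_{e_\delta}$.
- If $n<u<S$, accept iff $z$ is the blank tape symbol.
- Otherwise choose existentially $j\in\{0,\dots,n,S\}$ with $z_j=z$, and accept iff $u=j$.

By induction on $u$, the routine accepts iff $z_u=z$.

Comparing $u$ with a constant, or subtracting a constant, is one pass over the digits with the carry kept in the state. Such a pass has size $O(rB)$, and the program contains $O(1)$ of them. Each check $u=j$ is a chain of $r-1$ tests. ☐

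We always take $B,S,T$ to be powers of two. The program can then be written out by loops over registers, digit values and input positions. This takes space $O(\log(rBn))$, and for fixed $r$ and $B=O(n)$ it takes time $n\log^{O(1)}n$.

### 2.3. Proofs of the Main Theorems

**Lemma 7** (First Main Lemma)**.** *Let $P$ be a program with $r$ registers and let $k=r+1$. There is a 3-CNF formula $\Gamma(P)$ with $O(k^3|P|)$ variables and clauses such that:*

*(a) If $(\mathsf{start},\star,\dots,\star)$ accepts, then $\Gamma(P)$ has a refutation of width at most $k$.*

*(b) If $\Gamma(P)$ has a refutation of width at most $k$ and depth $d$, then some start configuration accepts within $d$ steps.*

*The formula is computable in logarithmic space, and in quasi-linear time for fixed $k$.*

*Proof of Theorem 1.* There are only exponentially many clauses, so exhaustive derivation takes exponential time. For hardness, let $\mathbb M$ decide a language in EXPTIME. Apply Lemma 6 with $B=2$, $S=T=2^{\mathrm{poly}(n)}$ and $r=\log_2(TS)+2$, and then apply Lemma 7. This is a logarithmic-space reduction. ☐

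*Proof of Theorem 3.* Put $r=k-1$ and $\beta=(k-2)/3>1$. Suppose that the width-$k$ problem is solvable in time $O(\|\Gamma\|^\alpha)$, where $1\le\alpha<\beta$.

Any language $L\in\mathrm{DTIME}(n^\beta)$ has a one-tape machine as in Lemma 6 with $S=O(n^\beta)$ and $T=O(n^{2\beta})$. Since $TS=O(n^{r-1})$, we can take $B=O(n)$. Lemmas 6 and 7 then produce, in time $n\log^{O(1)}n$, a formula with $O(n)$ clauses that has a width-$k$ refutation iff the input lies in $L$. So every such $L$ is decidable in time $n^\alpha\log^{O(1)}n$, contrary to the time hierarchy theorem. ☐

*Proof of Corollary 4.* Exhaustive derivation shows membership in XP. Conversely, a problem in XP with parameter $\kappa$ has a one-tape machine running in time $(n+2)^{g(\kappa)}$ for a computable $g$. Lemmas 6 and 7 with $B=\Theta(n)$ and $r=O(g(\kappa))$ give a fixed-parameter reduction. ☐

The *state graph* of a program has an arc from $p$ to $q$ whenever an instruction of $p$ names $q$. Call a program *one-pass* if this graph is acyclic, each state carries at most one fork, and different forks have different pairs $(i,b)$.

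**Lemma 8** (Second Main Lemma)**.** *One can compute in logarithmic space a 3-CNF formula $\Gamma^+(P)$ that consists of $\Gamma(P)$ and some resolvents of its clauses, such that the following holds. If $P$ is one-pass and $(\mathsf{start},\star,\dots,\star)$ accepts, then $\Gamma^+(P)$ has a regular refutation of width at most $k$.*

*Proof of Theorem 2.* Search for the refutation recursively from the empty clause, trying all pairs of premises and remembering the pivots on the current path. The recursion depth is at most the number of variables, so polynomial space suffices.

For hardness, take a prenex CNF formula with $r\ge2$ quantified variables. The program treats the variables in order. For an existential variable $i$ it chooses between assigning $0$ and assigning $1$ to register $i$. For a universal variable $i$ it makes a universal choice on register $i$. Both branches continue at the same state. Then comes one state for each clause, with one test for each literal. These tests lead to the state of the next clause, or to $\mathsf{acc}$ after the last clause.

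This program is one-pass. If the formula is true, all start configurations accept, and Lemma 8 gives a regular width-$k$ refutation of $\Gamma^+(P)$. If it is false, none accepts. Then $\Gamma(P)$ has no width-$k$ refutation by Lemma 7(b), and hence neither has $\Gamma^+(P)$. ☐

## 3. Construction and Outline

Fix $P$ and $k=r+1$. The variables of the gadget $G$ are divided into $k$ *rows*.

- Row $0$ consists of the variables $c_{p,j}$, for all states $p$ and $0\le j\le r$.
- For $1\le i\le r$, row $i$ consists of the variables $x_{i,a}$ with $a\in D\cup\{\star\}$.

One variable in each row is its *flag*: $s_0:=c_{\mathsf{start},0}$ and $s_i:=x_{i,\star}$. The clauses of $G$ are the following, where $1\le i\le r$.

$$
\begin{aligned}
&x_{i,a}\to s_i &&\text{for } a\in D, &&(1)\\
&c_{p,i-1}\wedge s_i\to c_{p,i} &&\text{for every state } p, &&(2)\\
&\neg c_{\mathsf{acc},r}, && &&(3)\\
&c_{p,r}\to c_{q,0} &&\text{for } \mathrm{jump}(q) \text{ at } p, &&(4)\\
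&c_{p,r}\wedge x_{i,b}\to c_{q,0} &&\text{for } \mathrm{test}(i,b,q) \text{ at } p, &&(5)\\
&c_{p,r}\wedge s_i\to x_{i,b}\vee c_{q,0} &&\text{for } \mathrm{fork}(i,b,q) \text{ at } p. &&(6)
\end{aligned}
$$

To obtain a 3-CNF formula we split each clause (6), using a fresh variable $y$, into

$$\neg c_{p,r}\vee x_{i,b}\vee y\quad(6\mathrm a)\qquad\text{and}\qquad\neg s_i\vee c_{q,0}\vee\neg y.\quad(6\mathrm b)$$

The variables $y$ belong to no row. All other variables are called *main* variables.

The formula $\Gamma(P)$ consists of $k+1$ disjoint copies of the split gadget, numbered by superscripts $0,\dots,k$, together with the *hole clauses*

$$s^m_h\vee s^{m'}_h\qquad\text{for } m\ne m' \text{ and } 0\le h\le r.\qquad(7)$$

The formula $\Gamma^+(P)$ also contains the clauses (2) and (6b) with $s_i$ replaced by $x_{i,a}$, for every $a\in D$. These are resolvents with (1). We write (2′) and (6b′) for the versions with any $a\in D\cup\{\star\}$. The bounds on size and computability in Lemmas 7 and 8 are immediate.

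Think of the copies as $k+1$ pigeons and of the rows as $k$ holes, and read $\neg s_h^m$ as "pigeon $m$ sits in hole $h$". All that is missing from the pigeonhole principle is the *pigeon clause* $\neg s_0\vee\dots\vee\neg s_r$ of each copy. If the program accepts, the gadget derives this clause in width $k$.

For the converse, we seat $k$ pigeons and let the remaining one run the program. Describing its configuration takes one literal in each row. Apart from its pivot, a premise has only $k-1$ literals, so it ignores some row together with the pigeon seated in that hole. The unseated pigeon can take over this hole. Its flag in that row becomes false, which breaks the chains (2) and makes its gadget satisfiable.

## 4. The Gadget

### 4.1. Derivations

For a configuration $(p,\bar a)$ and $0\le j\le r$, define the width-$k$ clause

$$C_j(p,\bar a):=\neg c_{p,j}\vee\neg x_{1,a_1}\vee\dots\vee\neg x_{r,a_r}.$$

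Note that $C_0(\mathsf{start},\star,\dots,\star)$ is the pigeon clause.

**Lemma 9.** *If $(\mathsf{start},\star,\dots,\star)$ accepts, then the pigeon clause of each copy has a width-$k$ derivation from $\Gamma^+(P)$. If $P$ is also one-pass, the derivation is regular and has no flag as a pivot.*

*Proof.* By induction on height we derive $C_0(p,\bar a)$ for every accepting configuration, and also $C_r(p,\bar a)$ if $p\ne\mathsf{acc}$. For $p=\mathsf{acc}$, resolve (3) with (2′) for $i=r,\dots,1$. For other $p$ the same steps lead from $C_r(p,\bar a)$ to $C_0(p,\bar a)$, so it suffices to derive $C_r(p,\bar a)$.

Choose an applicable instruction whose outcomes have smaller height. For a jump or a test, resolve $C_0(q,\bar a)$ with (4) or (5). For $\mathrm{fork}(i,b,q)$, resolve $C_r(p,\bar a[i:=b])$ with (6a) on $x_{i,b}$, and resolve $C_0(q,\bar a)$ with (6b′) on $c_{q,0}$. This gives the width-$k$ clauses

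$$y\vee\neg c_{p,r}\vee\bigvee_{l\ne i}\neg x_{l,a_l}\qquad\text{and}\qquad\neg y\vee\bigvee_{l}\neg x_{l,a_l}.$$

Their resolvent on $y$ is $C_r(p,\bar a)$.

A path from the pigeon clause to an axiom follows a sequence of configurations of decreasing height. Its pivots are among the following:

- $c_{\mathsf{start},1},\dots,c_{\mathsf{start},r}$ at the beginning;
- $c_{q,0},\dots,c_{q,r}$ each time a state $q$ is entered;
- $y$ and $x_{i,b}$ each time a fork is used.

In a one-pass program no state is entered twice and $\mathsf{start}$ is not re-entered. No fork is used twice, since after writing $b$ it would have the current configuration as an outcome. Different forks have different variables $x_{i,b}$, and $b\neq\star$. So the pivots are distinct and none is a flag. ☐

### 4.2. Models

Here we consider $G$ with the unsplit clauses (6), and we identify an assignment with its set of true variables. An *$h$-model* is an assignment that satisfies (1)–(6) and contains every flag $s_l$ with $l\ne h$. For a configuration $\gamma=(p,\bar a)$ put

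$$V(\gamma):=\{c_{p,0},\dots,c_{p,r}\}\cup\{s_i,\,x_{i,a_i}\mid 1\le i\le r\}.$$

Let $R_t$ be the set of configurations that do not accept within $t$ steps. Then $R_0\supseteq R_1\supseteq\cdots$, and no member of $R_0$ has state $\mathsf{acc}$. Every instruction applicable to a member of $R_{t+1}$ has an outcome in $R_t$.

Suppose that $\gamma=(p,\bar a)\in R_{t+1}$ and that all start configurations lie in $R_t$. Define

$$
\begin{aligned}
U&:=V(\gamma)\cup\{c_{q,j}\mid j<r,\ (q,\bar a)\in R_t\}\cup\{x_{i,b}\mid p\text{ carries a fork},\ (p,\bar a[i:=b])\in R_t\},\\
M_h^-&:=U\setminus\big(\text{row } h\cup\{c_{q,j}\mid q\ne p,\ j\ge h\}\big),\\
M_h^+&:=\{\text{all variables of }G\}\setminus\big(\text{row } h\cup\{c_{\mathsf{acc},j}\mid j\ge h\}\big).
\end{aligned}
$$

**Lemma 10.** *Under these assumptions the following holds for every row $h$.*

*(i) $U$ satisfies (3)–(6).*

*(ii) $M_h^-$ and $M_h^+$ are $h$-models, and both contain the part of $V(\gamma)$ outside row $h$. Moreover, $M_h^-\subseteq U$, and $M_h^+$ contains the part of $U$ outside row $h$.*

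*(iii) Every $v\in U$ in row $h$ lies in $V(\gamma')$ for some $\gamma'\in R_t$ such that $V(\gamma')$ and $V(\gamma)$ agree outside row $h$.*

*Proof.* (i) The only variable $c_{q,r}$ in $U$ is $c_{p,r}$, and $p\neq\mathsf{acc}$. So we need only check the instructions of $p$. A jump or a fork has an outcome in $R_t$, which puts a positive literal of its clause into $U$. If $p$ carries $\mathrm{test}(i,b,q)$, then it carries no fork, so $x_{i,b}\in U$ implies $a_i=b$. In that case the test is applicable, $(q,\bar a)\in R_t$, and $c_{q,0}\in U$.

(ii) The inclusions follow from the definitions, because $U$ contains no variable $c_{\mathsf{acc},j}$. Both sets avoid row $h$ and contain all other flags. For the flag $s_0$ in $M_h^-$ this uses $(\mathsf{start},\bar a)\in R_t$. Hence both sets satisfy (1).

If $h=0$, then all $c_{q,j}$ are false and (2)–(6) hold. So let $h\ge1$. For each state $q$, each of the two sets contains all of the $c_{q,j}$, none of them, or exactly those with $j<h$. Since $s_h$ is false, (2) holds. Neither set contains $c_{\mathsf{acc},r}$, so (3) holds.

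The set $M_h^+$ satisfies (4)–(6) because it contains every $c_{q,0}$. For $M_h^-$, again only the instructions of $p$ matter. If such an instruction mentions register $h$, its clause has a false premise. Otherwise $M_h^-$ and $U$ agree on the variables of its clause, and (i) applies.

(iii) According to the three parts of $U$, take $\gamma'$ to be $\gamma$, $(q,\bar a)$ or $(p,\bar a[i:=b])$. ☐

## 5. The Reduction

### 5.1. The Upper Bound

**Lemma 11.** *The $k+1$ pigeon clauses and the hole clauses (7) have a regular refutation of width $k$.*

*Proof.* For a sequence $\pi=(h_0,\dots,h_{m-1})$ of distinct rows, where $0\le m\le k$, put $E_\pi:=s^0_{h_0}\vee\dots\vee s^{m-1}_{h_{m-1}}$. We derive $E_\pi$ by downward induction on $m$.

Start with the pigeon clause of copy $m$. For each $l<m$, use (7) to replace $\neg s^m_{h_l}$ by $s^l_{h_l}$. Then, for each row $h$ not in $\pi$, remove $\neg s^m_h$ by resolving with $E_{\pi h}=E_\pi\vee s^m_h$. If $m=k$, there are no such rows.

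The width never exceeds $k$, and for $m=0$ we obtain the empty clause. The pivots at stage $m$ are distinct flags of copy $m$, so the refutation is regular. ☐

*Proof of Lemmas 7(a) and 8.* Lemmas 9 and 11 together give a width-$k$ refutation of $\Gamma^+(P)$. If $P$ is one-pass it is regular, since Lemma 11 uses only flags as pivots and Lemma 9 uses none. The extra clauses of $\Gamma^+(P)$ are derivable from $\Gamma(P)$ in width $3\le k$. ☐

### 5.2. The Lower Bound

A *$t$-scenario* is a partial assignment $\sigma$ to the main variables of $\Gamma(P)$ of the following form.

- One copy is *active* and has a configuration $\gamma\in R_t$. In this copy, $\sigma$ makes $V(\gamma)$ true and leaves all other variables unassigned.
- The other $k$ copies are *seated*, one in each hole $h\in\{0,\dots,r\}$. On the copy in hole $h$, $\sigma$ is an $h$-model.

Suppose that $\sigma$ is a $(t+1)$-scenario and that all start configurations lie in $R_t$. We then write $\sigma^*$ for the extension of $\sigma$ to all main variables that equals $U$ on the active copy.

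**Lemma 12** (Exchange)**.** *In this situation, let $W$ be a set of at most $k-1$ variables assigned by $\sigma$, and let $v$ be any main variable. Then some $t$-scenario agrees with $\sigma^*$ on $W\cup\{v\}$.*

*Proof.* If $\sigma$ assigns $v$, take $\sigma$ itself. Otherwise $v$ lies in the active copy.

Let *part $h$* consist of row $h$ of the active copy and all main variables of the copy in hole $h$. These $k$ parts are disjoint, so some part $h$ does not meet $W$. To *exchange with $M$* means to seat the active copy in hole $h$ with the $h$-model $M$, and to make the former occupant active with configuration $\gamma$. There are three cases.

- If $v\notin U$, exchange with $M_h^-$.
- If $v\in U$ lies outside row $h$, exchange with $M_h^+$.
- If $v\in U$ lies in row $h$, replace $\gamma$ by the configuration $\gamma'$ of Lemma 10(iii).

By Lemma 10, each case yields a $t$-scenario that keeps all values of $\sigma$ outside part $h$ and gives $v$ the value it has in $U$. ☐

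*Proof of Lemma 7(b).* Say that a partial assignment to the main variables *refutes* a main literal if it makes that literal false. It refutes $y$ if it makes one of the other two literals of the corresponding clause (6a) true. It refutes $\neg y$ if it makes one of the other two literals of (6b) true. In every case the value of a single main variable is a *witness*. A clause is refuted if all of its literals are.

*No scenario refutes a clause of $\Gamma(P)$.* By definition, no assignment refutes (6a) or (6b). The clauses (7) are not refuted, because $s_h$ can be false only in the copy in hole $h$. The seated copies satisfy (1)–(5). In the active copy no variable is false, so only the clause (3), which has no positive literal, could be refuted. But $c_{\mathsf{acc},r}\notin V(\gamma)$.

Now take a refutation of width at most $k$ and depth $d\geq 1$, and suppose that all start configurations lie in $R_d$. A $d$-scenario exists, since we may seat $k$ copies with the models $M_h^+$. It refutes the empty clause. We claim that for $t<d$,

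> if a $(t+1)$-scenario $\sigma$ refutes a resolvent in the refutation, then some $t$-scenario refutes one of its two premises.

Indeed, $\sigma^*$ assigns all main variables, and by Lemma 10(i) it satisfies (6) in every copy. So it refutes at least one of the two literals of the pivot. Call this literal $\ell$, and let $v$ be its witness.

The premise containing $\ell$ has at most $k-1$ other literals. They all occur in the resolvent, so $\sigma$ refutes them. Let $W$ consist of one witness for each. The $t$-scenario given by Lemma 12 refutes this premise, which proves the claim.

Starting from the empty clause and applying the claim at most $d$ times, we reach a clause of $\Gamma(P)$ that is refuted by a scenario. This is a contradiction. ☐

## 6. The Length of a Narrowest Refutation

*Proof of Theorem 5.* Let $r=k-1$ and $D=\{0,\dots,n-1\}$. The state $\mathsf{start}$ of our program $P$ carries two jumps. The first leads to a routine that sets all registers to $0$, increments them as a counter in base $n$ until it overflows, and then accepts. The second leads to the state $p$ of the following dead end:

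$$p:\ \mathrm{fork}(1,0,\mathsf{acc}),\ \mathrm{fork}(1,1,\mathsf{acc}),\ \mathrm{jump}(p')\qquad p':\ \mathrm{test}(1,0,p'')\qquad p'':\ \mathrm{test}(1,1,\mathsf{acc}).$$

No configuration with state $p'$ accepts, and hence none with state $p$ does. So every start configuration accepts, but has height at least $n^{k-1}$. Since $|P|=O(n)$, the formula $\Gamma(P)$ has $O(n)$ variables and clauses. By Lemma 7 it has a width-$k$ refutation, and every such refutation has depth, and hence length, at least $n^{k-1}$.

There is no refutation of width $k-1$. For such a refutation we would have $|W|\le k-2$ in Lemma 12, so two parts would avoid $W$. We could then choose $h$ different from the row of $v$, and the configuration would never change. The proof of Lemma 7(b), with $t=0$ throughout, would lead from the empty clause to an axiom through $1$-scenarios only, which is impossible.

In width $k+1$ the dead end can be used. The steps of Lemma 9 derive $C_0(p'',1,\star,\dots,\star)$. Resolving with the test at $p'$, the clauses (2′) of $p'$ and the jump at $p$ gives

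$$\neg c_{p,r}\vee\neg x_{1,0}\vee\neg x_{1,1}\vee\neg s_2\vee\dots\vee\neg s_r,$$

which has width $k+1$. For $b=0,1$, the fork step of Lemma 9 with $C_0(\mathsf{acc},\star,\dots,\star)$ replaces $\neg x_{1,b}$ by $\neg s_1$ without exceeding this width. We obtain $C_r(p,\star,\dots,\star)$, and from it the pigeon clause as in Lemma 9. Lemma 11 completes the refutation. Its length depends only on $k$, and so does the length of its unfolding into a tree. ☐
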